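\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\dFM}{d_{\mathrm{FM}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\clo}{clo}

\title[A first-moment proof of large deviations for confined particles]
{A first-moment proof of large deviations for confined particles with
singular pair repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ particles in $\R^d$, held by an external field and repelling
each other through a possibly singular pair potential. We give a short proof
of the large deviations principle of Chafa\"i, Gozlan and Zitt for their
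empirical measure, at every inverse temperature $\beta_N\gg N$. The proof
rests on two facts that do not involve the temperature. Over a closed set of
measures, configurations with energy below the expected minimum eventually do
not exist, by the portmanteau theorem. Over an open set, configurations with
nearly the expected energy fill a volume at least $e^{-CN}$, by Markov's
inequality. We use no entropy, variational formula, Laplace principle,
exponential tightness or partition of space.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N\ge2$ particles $x_1,\dots,x_N$ in $\R^d$, $d\ge1$. Each of them
feels a confining potential $V:\R^d\to\R$, and each pair interacts through a
potential $W:\R^d\times\R^d\to(-\infty,+\infty]$. The energy and the empirical
measure of the configuration $x=(x_1,\dots,x_N)$ are
\[
H_N(x):=\frac1N\sum_{i=1}^NV(x_i)+\frac1{N^2}\sum_{i<j}W(x_i,x_j)
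\qquad\text{and}\qquad
\mu_N:=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
We work under the assumptions of Chafa\"i, Gozlan and Zitt \cite{CGZ}.
\begin{itemize}
\item[(H1)] $W$ is symmetric, continuous as a map into $(-\infty,+\infty]$,
and finite off the diagonal. For each compact $K\subset\R^d$, the function
\[
\alpha_K(z):=\max\bigl(0,\ \sup\{W(x,y);\ x,y\in K,\ |x-y|\ge|z|\}\bigr)
\]
is locally integrable on $\R^d$.
\item[(H2)] $V$ is continuous, tends to $+\infty$ at infinity, and
$C_V:=\int e^{-V(x)}\,dx<\infty$.
\item[(H3)] For some $c\in\R$ and $\varepsilon_o\in(0,1)$, we have
$W(x,y)\ge c-\varepsilon_o(V(x)+V(y))$ for all $x,y$.
\end{itemize}
Given inverse temperatures $\beta_N>0$ with $\beta_N/N\to\infty$, the Gibbs
measure on $(\R^d)^N$ is
\[
dP_N(x):=\frac{e^{-\beta_NH_N(x)}}{Z_N}\,dx,
\qquad Z_N:=\int_{(\R^d)^N}e^{-\beta_NH_N(x)}\,dx.
\]
We check in Section~\ref{ss:reduction} that $0<Z_N<\infty$ for large $N$.

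Write $\M$ for the set of probability measures on $\R^d$. It carries the weak
topology, which is metrized by the Fortet--Mourier (bounded Lipschitz)
distance $\dFM$. The macroscopic energy of $\mu\in\M$ is
\[
I(\mu):=\iint\varphi(x,y)\,d\mu(x)\,d\mu(y),
\qquad
\varphi(x,y):=\frac{V(x)+V(y)+W(x,y)}{2}.
\]
It is well defined in $(-\infty,+\infty]$, since (H2) and (H3) bound $\varphi$
from below.

\subsection{Large deviations principle}

Below, ``absolutely continuous'' always refers to Lebesgue measure, and
$\inte(A)$, $\clo(A)$ are the interior and the closure of $A\subset\M$. The
last two parts of the theorem need one more assumption.
\begin{itemize}
\item[(H4)] Each $\mu\in\M$ with $I(\mu)<\infty$ is the weak limit of
absolutely continuous probability measures $\nu_n$ such that
$I(\nu_n)\to I(\mu)$.
\end{itemize}
It holds for instance for Riesz interactions, and hence for Coulomb
interactions in dimension $d\ge3$; see \cite[Theorem~1.2]{CGZ}.

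\begin{theorem}[Large deviations principle]\label{th:ldp}
Assume \textup{(H1)--(H3)} and $\beta_N/N\to\infty$.
\begin{enumerate}
\item The level sets of $I$ are compact. In particular $I$ is lower
semicontinuous. Its infimum over $\M$ is finite and attained.
\item For each Borel set $A\subset\M$,
\begin{align}
\limsup_{N\to\infty}\frac{\log Z_NP_N(\mu_N\in A)}{\beta_N}
&\le-\inf_{\clo(A)}I,\label{eq:upper}\\
\liminf_{N\to\infty}\frac{\log Z_NP_N(\mu_N\in A)}{\beta_N}
&\ge-\inf\{I(\mu);\ \mu\in\inte(A),\ \mu\ll\mathrm{Lebesgue}\}.
\label{eq:lower}
\end{align}
\item If \textup{(H4)} also holds, then $\beta_N^{-1}\log Z_N\to-\inf_{\M}I$
and, with $I_\star:=I-\inf_{\M}I$, each Borel set $A\subset\M$ satisfies
\[
-\inf_{\inte(A)}I_\star
\le\liminf_{N\to\infty}\frac{\log P_N(\mu_N\in A)}{\beta_N}
\le\limsup_{N\to\infty}\frac{\log P_N(\mu_N\in A)}{\beta_N}
\le-\inf_{\clo(A)}I_\star.
\]
\item Under \textup{(H4)}, however the $\mu_N$ are realized on a common
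probability space, we have $\dFM(\mu_N,I_{\min})\to0$ almost surely, where
$I_{\min}:=\{I_\star=0\}\ne\varnothing$.
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of \cite{CGZ}, where it is proved for
$\beta_N\gg N\log N$. (The limit of $\beta_N^{-1}\log Z_N$ is misprinted there
as $\inf I_\star$.) The wider range $\beta_N\gg N$ is due to Dupuis, Laschos
and Ramanan \cite{DLR}. Our contribution is the proof, not the statement.

\subsection{Configurations of low energy}

For $A\subset\M$ and $t\in\R$, let
\[
S_N(A,t):=\{x\in(\R^d)^N;\ \mu_N\in A,\ H_N(x)\le t\},
\]
and let $|S_N(A,t)|$ be its Lebesgue measure. The following statement does
not mention $\beta_N$.

\begin{proposition}[Empty or large]\label{pr:volume}
Assume \textup{(H1)--(H3)}, and let $t\in\R$.
\begin{itemize}
\item[(a)] If $F\subset\M$ is closed and $I>t$ on $F$, then $S_N(F,t)$ is
empty for large $N$.
\item[(b)] If $G\subset\M$ is open and contains an absolutely continuous $\mu$
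with $I(\mu)<t$, then for some constant $C$ we have $|S_N(G,t)|\ge e^{-CN}$
for large $N$.
\end{itemize}
\end{proposition}

Theorem~\ref{th:ldp} follows quickly, since factors $e^{O(N)}$ are invisible
at speed $\beta_N$. Both halves of the proposition come from one observation.
Up to a term with a factor $1/N$, the energy is the integral of $\varphi$
against the law $\rho_N$ of two particles drawn without replacement. For every
configuration, $\rho_N$ is close to $\mu_N\otimes\mu_N$, and this gives (a).
For independent particles of law $\nu$, the mean of $\rho_N$ is
$\nu\otimes\nu$, and this gives (b).

\subsection{Outline of the article}

Section~\ref{ss:comments} compares the argument with earlier ones.
Section~\ref{se:proof} contains the complete proofs of
Proposition~\ref{pr:volume} and Theorem~\ref{th:ldp}. It relies only on the
weak law of large numbers and on three textbook facts about weak convergence,
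which are recalled at its beginning.

\subsection{Comments and related work}\label{ss:comments}

\subsubsection{Earlier proofs}
The proof in \cite{CGZ} follows the scheme of Ben Arous and Guionnet
\cite{BG}. Its upper bound combines a truncation of the kernel, an estimate on
small balls, exponential tightness and a covering argument. Its lower bound
places the particles in boxes of equal mass and controlled shape, built by
induction on the dimension.

The boxes were replaced by independent samples in \cite{DLR}, and in the works
of Berman \cite{Be} and Garc\'ia-Zelada \cite{GZ}. The last of these is the
simplest complete proof that we know. It writes Laplace functionals through
the Gibbs variational formula, proves tightness and a lower limit inequality
for laws on $\M$, tests the formula on product measures of finite entropy, and
concludes by the equivalence between Laplace and large deviations principles.
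For Coulomb and Riesz gases, Serfaty \cite[Chapter~3]{S24} presents the lower
bound of this approach as a direct application of Jensen's inequality. Liu and
Wu \cite{LW}, working at speed $N$, use instead a change of measure and the
strong law for $U$-statistics. For logarithmic gases with varying potentials,
Wang and Zeng \cite{WZ} use $U$-statistics for the lower bound and a form of
Fatou's lemma for the upper bound.

\subsubsection{What is borrowed}
Testing with independent samples is the idea of \cite{DLR,Be,GZ}. Expressing
the mean energy through two-particle marginals goes back at least to Messer
and Spohn \cite{MS}, and the comparison of sampling with and without
replacement is classical \cite{DF}. Proposition~\ref{pr:volume}(a) is a form
of the $\Gamma$-liminf inequality with compactness. That inequality is usually
proved by truncating the kernel, and its relevance to large deviations is
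known; see \cite[Chapter~2]{S15} and \cite{GZ}. The reduction to bounded
densities has close analogues in \cite{CGZ,GZ}. Spending $O(N)$ of the inverse
temperature to obtain integrability is done in \cite{CGZ}.

\subsubsection{What is simpler}
For the lower bound, we do not need the energy of a sample to concentrate, nor
do we need to average the Gibbs weight. It is enough that the energy be at
most $t$ with a probability that does not tend to zero, and Markov's
inequality gives this. Entropy, Jensen's inequality and the theory of
$U$-statistics all drop out.

For the upper bound, we apply the portmanteau theorem to $\rho_N$ along a
single deterministic sequence of configurations. This handles the diagonal and
treats an arbitrary closed set at once. There is no truncated functional, no
local estimate, no exponential tightness and no convergence of laws on $\M$.
Both bounds are obtained directly for sets, so no general theorem of large
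deviations theory is called upon.

\subsubsection{Scope}
The continuity of $W$ is used only through lower semicontinuity, and the
integrability in (H1) serves only to exhibit one measure of finite energy.
Such extensions are already in \cite{DLR,GZ}. These papers also cover the
regime $\beta_N=N$, where entropy enters the rate function and our volume
estimate is too crude. We do not revisit the potential theory of the
equilibrium measure, which forms the second part of \cite{CGZ}.

\section{Proof of the large deviations principle---Theorem~\ref{th:ldp}}
\label{se:proof}

We use the following standard facts on probability measures on Euclidean
spaces; see \cite[Theorems~2.1, 2.8 and~5.1]{Bi}.
\begin{itemize}
\item[(F1)] \emph{Portmanteau.} If $\rho_n\to\rho$ weakly and $f$ is lower
semicontinuous with values in $[0,+\infty]$, then
$\int f\,d\rho\le\liminf\int f\,d\rho_n$. (Apply the statement for open sets
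to $\{f>s\}$ and integrate in $s$.)
\item[(F2)] \emph{Products.} If $\nu_n\to\nu$ weakly, then
$\nu_n\otimes\nu_n\to\nu\otimes\nu$ weakly.
\item[(F3)] \emph{Prokhorov.} If $f\ge0$ is continuous and tends to $+\infty$
at infinity, then $\{\mu;\ \int f\,d\mu\le r\}$ is compact for each $r\in\R$.
(It is tight by Markov's inequality and closed by (F1).)
\end{itemize}

\subsection{A reduction and the pair measure}\label{ss:reduction}

Adding constants $u$ to $V$ and $w$ to $W$ shifts $I$ by $u+w/2$, and shifts
$H_N$ by the constant $u+\frac{N-1}{2N}w$, which tends to $u+w/2$. This
affects neither the assumptions, nor $P_N$, nor the validity of the statements
to be proved. (In Proposition~\ref{pr:volume}, the vanishing difference
between the two shifts is absorbed by a small change of $t$. For (a), the room
to do so comes from Lemma~\ref{le:rate} below, which gives $\inf_FI>t$.)
We may thus assume that $V\ge0$, and then that $c=0$ in (H3). With
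$a:=1-\varepsilon_o\in(0,1)$, we get
\begin{equation}\label{eq:phi}
\varphi(x,y)\ge\frac a2\bigl(V(x)+V(y)\bigr)\ge0.
\end{equation}

To a configuration we attach the probability measure
\[
\rho_N:=\frac1{N(N-1)}\sum_{i\ne j}\delta_{(x_i,x_j)}
\]
on $\R^d\times\R^d$, whose two marginals are $\mu_N$. Expanding the sums gives
\begin{align}
\mu_N\otimes\mu_N&=\Bigl(1-\frac1N\Bigr)\rho_N
+\frac1{N^2}\sum_{i=1}^N\delta_{(x_i,x_i)},\label{eq:pair}\\
H_N&=\Bigl(1-\frac1N\Bigr)\int\varphi\,d\rho_N+\frac1N\int V\,d\mu_N.
\label{eq:energy}
\end{align}
By \eqref{eq:phi} and \eqref{eq:energy},
\begin{equation}\label{eq:coercive}
I(\mu)\ge a\int V\,d\mu\ge0
\qquad\text{and}\qquad
H_N\ge a\int V\,d\mu_N\ge0.
\end{equation}
In particular $Z_N\le C_V^N$ as soon as $\beta_N\ge N/a$. Also $Z_N>0$, since
$H_N$ is finite almost everywhere.

\subsection{The rate function}

The next lemma is part (1) of Theorem~\ref{th:ldp}.

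\begin{lemma}[Compact level sets]\label{le:rate}
The functional $I$ has compact level sets and is not identically $+\infty$.
Hence it attains its infimum on every nonempty closed set, and its minimum
over $\M$ is finite.
\end{lemma}

\begin{proof}
By (F1) and (F2), $I$ is lower semicontinuous. By \eqref{eq:coercive}, the
closed set $\{I\le t\}$ lies in $\{\mu;\ \int V\,d\mu\le t/a\}$, which is
compact by (F3). On the closed unit ball $B$, the function $V$ is bounded and
$W(x,y)\le\alpha_B(x-y)$. So the uniform law on $B$ has finite energy by (H1).
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{pr:volume}\textup{(a)}]
Suppose that $S_N(F,t)$ contains a configuration for infinitely many $N$.
Their empirical measures satisfy $\int V\,d\mu_N\le t/a$ by
\eqref{eq:coercive}. By (F3), along a subsequence, $\mu_N$ converges to some
$\mu$, and $\mu\in F$ since $F$ is closed. The last term of \eqref{eq:pair}
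has mass $1/N$, so (F2) gives $\rho_N\to\mu\otimes\mu$ along this subsequence.
Then (F1) and \eqref{eq:energy} give
\[
I(\mu)\le\liminf\int\varphi\,d\rho_N\le\liminf\frac{N}{N-1}H_N\le t,
\]
although $I>t$ on $F$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Fix a real number $t<\inf_{\clo(A)}I$. For large $N$ we have $\beta_N>N/a$
and, by Proposition~\ref{pr:volume}(a), $H_N>t$ on $\{\mu_N\in A\}$. On this
set, \eqref{eq:coercive} gives
\[
\beta_NH_N=\Bigl(\beta_N-\frac Na\Bigr)H_N+\frac NaH_N
\ge\Bigl(\beta_N-\frac Na\Bigr)t+\sum_{i=1}^NV(x_i).
\]
Integrating, we find
\[
Z_NP_N(\mu_N\in A)\le e^{-(\beta_N-N/a)t}\,C_V^N=e^{-\beta_Nt+O(N)}.
\]
Take logarithms, divide by $\beta_N\gg N$, and let $t$ increase to
$\inf_{\clo(A)}I$.
\end{proof}

\subsection{The lower bound and the full principle}

\begin{proof}[Proof of Proposition~\ref{pr:volume}\textup{(b)}]
Let $h$ be the density of $\mu$, and let $\nu$ be $\mu$ conditioned on
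$\{h\le M\}$. As $M\to\infty$, we have $\mu(h\le M)\to1$, so $\nu\to\mu$ in
total variation. Moreover $I(\nu)\le I(\mu)/\mu(h\le M)^2$, because
$\varphi\ge0$. Fix $M$ so large that $\nu\in G$ and $I(\nu)<t$. The density of
$\nu$ is at most $D:=M/\mu(h\le M)$.

Draw $x_1,\dots,x_N$ independently with law $\nu$. The set $G$ contains a
neighborhood of $\nu$ defined by finitely many bounded continuous test
functions, so the weak law of large numbers gives
$\mathbb{P}(\mu_N\in G)\to1$. By \eqref{eq:energy},
\[
\mathbb{E}H_N=\Bigl(1-\frac1N\Bigr)I(\nu)+\frac1N\int V\,d\nu
\longrightarrow I(\nu),
\]
the last integral being finite by \eqref{eq:coercive}. Since $H_N\ge0$ and
$t>I(\nu)\ge0$, Markov's inequality yields
\[
D^N|S_N(G,t)|\ge\mathbb{P}(\mu_N\in G,\ H_N\le t)
\ge\mathbb{P}(\mu_N\in G)-\frac{\mathbb{E}H_N}{t}
\longrightarrow1-\frac{I(\nu)}t>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
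Let $\mu\in\inte(A)$ be absolutely continuous with $I(\mu)<\infty$, and let
$t>I(\mu)$. By Proposition~\ref{pr:volume}(b), for large $N$,
\[
Z_NP_N(\mu_N\in A)\ge e^{-\beta_Nt}\,|S_N(\inte(A),t)|\ge e^{-\beta_Nt-CN}.
\]
Take logarithms, divide by $\beta_N\gg N$, let $t$ decrease to $I(\mu)$, and
optimize over $\mu$.
\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
If $\mu\in\inte(A)$ has finite energy, the measures $\nu_n$ given by (H4)
eventually belong to $\inte(A)$. So the right-hand side of \eqref{eq:lower}
equals $-\inf_{\inte(A)}I$. With $A=\M$, the bounds \eqref{eq:upper} and
\eqref{eq:lower} give $\beta_N^{-1}\log Z_N\to-\inf_{\M}I$, which is finite.
Subtracting this limit from both bounds gives the claim.
\end{proof}

\subsection{Almost-sure convergence}

\begin{proof}[Proof of part \textup{(4)}]
For $r>0$, the set $F_r:=\{\mu;\ \dFM(\mu,I_{\min})\ge r\}$ is closed and
contains no minimizer of $I$. By Lemma~\ref{le:rate}, there is $\kappa>0$ with
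$\inf_{F_r}I_\star>\kappa$. By part (3), for large $N$,
\[
P_N(\mu_N\in F_r)\le e^{-\kappa\beta_N}\le e^{-\kappa N}.
\]
These bounds are summable. The first Borel--Cantelli lemma, applied with
$r=1/k$ for each integer $k\ge1$, concludes the proof.
\end{proof}

\end{document}
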